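\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[An elementary proof of the area law for the XY chain]{An elementary proof of the uniform area law for the disordered XY chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdul-Rahman and Stolz showed that the eigenstates of a disordered XY spin chain satisfy an area law, in expectation and uniformly over all eigenstates, whenever the effective one-particle Hamiltonian has localized eigenfunction correlators. We give a short proof of their theorem which uses neither Wick's rule nor the theory of quasi free states. The entropy of a subchain is bounded by the Shannon entropy of a single measurement, which is read off from the polar decomposition of a two-point function.
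\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: Area Laws from Two-Point Functions}

Low entanglement of highly excited eigenstates is among the accepted signatures of many-body localization, see e.g.\ \cite{BN}. The XY chain in a random field is a model in which it can be established rigorously. Building on work of Pastur and Slavin \cite{PS} on free Fermions, Abdul-Rahman and Stolz \cite{AS} proved that one-particle localization implies a bound on the averaged entanglement of its eigenstates which depends neither on the energy nor on the sizes of the system and the subsystem.

Their proof first computes the entanglement entropy exactly and then estimates it. The computation takes up most of the work. One shows that the eigenstates satisfy Wick's rule, that the reduced states inherit this property, and that the entropy of such a state is a trace over the one-particle space.

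Our goal is to show that this computation can be left out. To bound the entropy of $\ell$ spins from above, it is enough to find $\ell$ commuting $\pm1$-valued observables which together label a basis, and most of which have a nearly certain outcome. We obtain such observables directly from a two-point function, and no higher correlations enter.

\subsection{The Main Result}

Let $\Lambda=\{1,\ldots,n\}$ and $\mathcal{H}=\bigotimes_{j\in\Lambda}\C^2$, and write $\sigma_j^X,\sigma_j^Y,\sigma_j^Z$ for the Pauli matrices at site $j$. Given sequences $(\mu_j)$, $(\gamma_j)$, $(\nu_j)$ of real random variables, the Hamiltonian of the XY chain is
\begin{equation}\label{eq:H}
H=-\sum_{j=1}^{n-1}\mu_j\left[(1+\gamma_j)\sigma_j^X\sigma_{j+1}^X+(1-\gamma_j)\sigma_j^Y\sigma_{j+1}^Y\right]-\sum_{j=1}^n\nu_j\sigma_j^Z .
\end{equation}
Its effective one-particle Hamiltonian is the real symmetric matrix $M$ on $\C^n\otimes\C^2$ with $2\times2$ blocks
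\begin{equation}\label{eq:M}
M_{jj}=-\nu_j\sigma^Z,\qquad M_{j,j+1}=M_{j+1,j}^t=\mu_jS(\gamma_j),\qquad
S(\gamma)=\begin{pmatrix}1&\gamma\\-\gamma&-1\end{pmatrix},
\end{equation}
and $M_{jk}=0$ for $|j-k|>1$. The {\it eigenfunction correlator} of $M$ is
\begin{equation}
Q_{jk}:=\sup_{|g|\le1}\|g(M)_{jk}\|,
\end{equation}
where $g$ runs over functions from $\R$ to $\C$ and $\|\cdot\|$ is the Euclidean operator norm.

A subchain $\Lambda_1=\{r,\ldots,r+\ell-1\}\subset\Lambda$ splits $\mathcal{H}$ into the factors $\mathcal{H}_1$ and $\mathcal{H}_2$ belonging to $\Lambda_1$ and $\Lambda\setminus\Lambda_1$. We write $\mathcal{S}(\rho)=-\Tr\rho\log\rho$ for the von Neumann entropy, with the natural logarithm. The entanglement entropy of a unit vector $\psi\in\mathcal{H}$ is $\mathcal{E}(\psi)=\mathcal{S}(\Tr_{\mathcal{H}_2}|\psi\rangle\langle\psi|)$.

\begin{thm}[Abdul-Rahman and Stolz \cite{AS}]\label{thm:main}
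Suppose that $H$ has simple spectrum almost surely, and that for some $\beta>2$ and $C<\infty$,
\begin{equation}\label{eq:loc}
\E(Q_{jk})\le\frac{C}{1+|j-k|^\beta}\qquad\text{for all $n\in\N$ and $1\le j,k\le n$.}
\end{equation}
Then, for every $n$ and every subchain $\Lambda_1$,
\begin{equation}\label{eq:area}
\E\Big(\sup_\psi\mathcal{E}(\psi)\Big)\le 2\sqrt2\,C\sum_{d=1}^\infty\frac{d}{1+d^\beta}<\infty,
\end{equation}
where $\psi$ ranges over the normalized eigenvectors of $H$.
\end{thm}

In \cite{AS} the coefficients are also assumed to be uniformly bounded. We will not need this.

\subsection{Applications}

The hypotheses have been verified for constant $\mu\ne0$ and $\gamma$, and i.i.d.\ fields $\nu_j$ with a bounded density of compact support, in several regimes. These are the isotropic chain \cite{Stolz}, the anisotropic chain at large disorder \cite{ESS}, and the anisotropic chain in a field strong enough to open a gap for $M$ at zero energy \cite{CS}. We refer to \cite[Section~1.3 and Appendix~A]{AS} for precise statements and for the simplicity of the spectrum. None of this is used below.

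\subsection{Notes on the Proof and Earlier Work}

The proof has three steps. In Section~\ref{sec:JW} we associate a basis of $\mathcal{H}$ with every pair of orthonormal bases of $\R^n$. In Section~\ref{sec:EE} this construction is used twice: on the full chain it gives the eigenvectors of $H$, and on the subchain it gives the measurement which bounds the entropy. Section~\ref{sec:area} takes the disorder average. We assume only the singular value and polar decompositions of real matrices and two textbook entropy inequalities.

The other proofs known to us all pass through the formula for the entropy of a quasi free state \cite{Peschel,VLRK}. This is true of \cite{AS} and of its dynamical extension \cite{ANSS1}, see the review \cite{ANSS2}. The same formula is the starting point of the results on free Fermions in \cite{PS,EPS} and of the recent survey \cite{PSh}.

Several of our ingredients are well known. Section~\ref{sec:JW} and the correlation matrix $G$ of Section~\ref{sec:coreig} are a version of the solution of the XY chain by Lieb, Schultz and Mattis \cite{LSM}. The positive part of the restricted correlation matrix appears in the exact entropy formula of Keating and Mezzadri \cite{KM}. The square root bound on the binary entropy and the use of row sums across the boundary come from \cite{PS}, and the bound of eigenstate correlations by $Q_{jk}$ comes from \cite{AS}. It is also known that quasi free states maximize the entropy for a given two-point function, see e.g.\ \cite[Appendix~B]{PEW}. A bound like Proposition~\ref{prop:entropy} could be assembled from this fact, the entropy formula and the estimates of \cite{PS}. What we contribute is the direct proof of that proposition, which makes the quasi free theory unnecessary for Theorem~\ref{thm:main}.

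\section{Commuting Observables via Jordan-Wigner}\label{sec:JW}

The Jordan-Wigner operators, in their Majorana form, are
\begin{equation}\label{eq:JW}
x_j:=\sigma_1^Z\cdots\sigma_{j-1}^Z\sigma_j^X,\qquad y_j:=\sigma_1^Z\cdots\sigma_{j-1}^Z\sigma_j^Y,\qquad j\in\Lambda .
\end{equation}
They are $2n$ pairwise anticommuting self-adjoint operators with square one. For $u,v\in\R^n$ let $y(u)=\sum_ju_jy_j$ and $x(v)=\sum_kv_kx_k$. Then
\begin{equation}\label{eq:CAR}
\{y(u),y(u')\}=2\,u\cdot u',\qquad\{x(v),x(v')\}=2\,v\cdot v',\qquad\{y(u),x(v)\}=0 .
\end{equation}
We will work with the self-adjoint operators
\begin{equation}
Z(u,v):=i\,y(u)x(v),\qquad Z_{jk}:=Z(e_j,e_k)=i\,y_jx_k,
\end{equation}
where $(e_j)$ is the canonical basis. If $u$ and $v$ are unit vectors, then $Z(u,v)^2=1$ by (\ref{eq:CAR}).

By the {\it correlation matrix} of a state $\rho$ we mean the real $n\times n$ matrix $G$ with entries $G_{jk}=\Tr\rho Z_{jk}$. Bilinearity gives
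\begin{equation}\label{eq:G}
u^tGv=\Tr\rho Z(u,v),\qquad\text{and hence}\qquad\|G\|\le1 .
\end{equation}

\begin{lem}\label{lem:basis}
Let $(u_m)$ and $(v_m)$ be orthonormal bases of $\R^n$. There is an orthonormal basis $\{\varphi_s:s\in\{\pm1\}^n\}$ of $\mathcal{H}$ such that
\begin{equation}
Z(u_m,v_m)\varphi_s=s_m\varphi_s,\qquad m=1,\ldots,n .
\end{equation}
The correlation matrix of $|\varphi_s\rangle\langle\varphi_s|$ is the orthogonal matrix $\sum_ms_mu_mv_m^t$.
\end{lem}

\begin{proof}
Let $T_m=Z(u_m,v_m)$. By (\ref{eq:CAR}), the unitaries $y(u_m)$ and $x(v_m)$ each anticommute with $T_m$ and commute with $T_{m'}$ for $m'\ne m$. Thus the $T_m$ commute, and $\mathcal{H}$ is the orthogonal sum of their joint eigenspaces, labeled by $s\in\{\pm1\}^n$. Multiplication by $x(v_m)$ maps the space labeled $s$ onto the one in which $s_m$ is reversed. So these $2^n$ spaces all have the same dimension, which must be one.

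For $m'\ne m$ the operator $Z(u_m,v_{m'})$ anticommutes with $T_m$, and therefore has expectation zero in $\varphi_s$. By (\ref{eq:G}), the correlation matrix satisfies $u_m^tGv_{m'}=s_m\delta_{mm'}$ for all $m$ and $m'$, which is the second claim.
\end{proof}

\section{Entanglement Bounds for Eigenstates}\label{sec:EE}

\subsection{Correlations in eigenstates}\label{sec:coreig}

\begin{lem}\label{lem:eigen}
Suppose that $H$ has simple spectrum. Then the correlation matrix $G$ of any eigenstate of $H$ is orthogonal and satisfies $|G_{jk}|\le Q_{jk}$ for all $j,k\in\Lambda$.
\end{lem}

\begin{proof}
Multiplying out (\ref{eq:JW}) gives $Z_{jj}=\sigma_j^Z$, $Z_{j,j+1}=-\sigma_j^X\sigma_{j+1}^X$ and $Z_{j+1,j}=-\sigma_j^Y\sigma_{j+1}^Y$. Thus $H=\sum_{j,k}K_{jk}Z_{jk}$, where $K$ is the tridiagonal matrix with
\begin{equation}
K_{jj}=-\nu_j,\qquad K_{j,j+1}=\mu_j(1+\gamma_j),\qquad K_{j+1,j}=\mu_j(1-\gamma_j).
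\end{equation}
A real singular value decomposition $K=\sum_m\lambda_mu_mv_m^t$, with $\lambda_m\ge0$, turns this into
\begin{equation}
H=\sum_m\lambda_mZ(u_m,v_m).
\end{equation}
The vectors $\varphi_s$ of Lemma~\ref{lem:basis} are therefore eigenvectors of $H$, with eigenvalues $\sum_m\lambda_ms_m$. Simplicity of the spectrum has two consequences. First, the given eigenstate is one of the $|\varphi_s\rangle\langle\varphi_s|$, so that $G=\sum_ms_mu_mv_m^t$ is orthogonal. Second, the $\lambda_m$ are nonzero and distinct, since otherwise two sign patterns would give the same eigenvalue. We may thus define a function with $|g|\le1$ by $g(\pm\lambda_m)=\pm s_m$ and $g=0$ elsewhere.

To compare $G$ with $g(M)$, let $f_\pm=(1,\pm1)^t/\sqrt2$, so that $S(\gamma)f_\pm=(1\pm\gamma)f_\mp$. As $\sigma^Z=S(0)$ and $S(\gamma)^t=S(-\gamma)$, the definition (\ref{eq:M}) says that
\begin{equation}
M(v\otimes f_+)=Kv\otimes f_-,\qquad M(u\otimes f_-)=K^tu\otimes f_+ .
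\end{equation}
Hence $v_m\otimes f_+\pm u_m\otimes f_-$ are eigenvectors of $M$ with eigenvalues $\pm\lambda_m$. Applying $g(M)$ to their sum gives
\begin{equation}
g(M)(v_m\otimes f_+)=s_mu_m\otimes f_-=Gv_m\otimes f_- .
\end{equation}
Since the $v_m$ are a basis, $g(M)_{jk}f_+=G_{jk}f_-$, and so $|G_{jk}|\le\|g(M)_{jk}\|\le Q_{jk}$.
\end{proof}

\subsection{Entropy of reduced states}

The following bound holds for an arbitrary state of a chain of $\ell$ spins, to which we apply Section~\ref{sec:JW} with $\ell$ in place of $n$. Let $h(t)=-t\log t-(1-t)\log(1-t)$ be the binary entropy. It is increasing on $[0,1/2]$. It also satisfies $h(t)\le2\sqrt t$ on $[0,1]$, because $-t\log t\le(2/e)\sqrt t$ and $-(1-t)\log(1-t)\le t$.

\begin{proposition}\label{prop:entropy}
Let $\rho$ be a state on $(\C^2)^{\otimes\ell}$ with correlation matrix $F$, and let $\varepsilon_j=1-\sum_{k=1}^\ell F_{jk}^2$. Then $0\le\varepsilon_j\le1$ and
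\begin{equation}\label{eq:entropy}
\mathcal{S}(\rho)\le\sum_{j=1}^\ell h(\varepsilon_j/2)\le\sqrt2\sum_{j=1}^\ell\sqrt{\varepsilon_j}.
\end{equation}
\end{proposition}

\begin{proof}
Take a polar decomposition $F=PO$, with $P=(FF^t)^{1/2}$ and $O$ real orthogonal. Since $\|F\|\le1$, we have $0\le P^2\le P\le1$. In particular, $1-\varepsilon_j=(P^2)_{jj}$ lies in $[0,1]$. By (\ref{eq:G}),
\begin{equation}\label{eq:key}
\Tr\rho Z(e_j,O^te_j)=(FO^t)_{jj}=P_{jj}\ge(P^2)_{jj}=1-\varepsilon_j .
\end{equation}
Let $(\varphi_s)$ be the basis which Lemma~\ref{lem:basis} provides for $u_j=e_j$ and $v_j=O^te_j$. Consider the probability distribution $p(s)=\langle\varphi_s,\rho\varphi_s\rangle$ on $\{\pm1\}^\ell$. The mean of $s_j$ is the left hand side of (\ref{eq:key}). Thus the probability $t_j$ that $s_j=-1$ is at most $\varepsilon_j/2$, and
\begin{equation}
\mathcal{S}(\rho)\le-\sum_sp(s)\log p(s)\le\sum_{j=1}^\ell h(t_j)\le\sum_{j=1}^\ell h(\varepsilon_j/2).
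\end{equation}
Here the first step uses that the entropy of a state is at most the Shannon entropy of its diagonal in any orthonormal basis. The second uses that the Shannon entropy of a joint distribution is at most the sum of the entropies of its marginals. Both facts can be found in \cite[Chapter~11]{NC}. The last inequality in (\ref{eq:entropy}) follows from $h(t)\le2\sqrt t$.
\end{proof}

\section{Proof of the Area Law}\label{sec:area}

We now prove Theorem~\ref{thm:main}. Fix a realization of the disorder for which $H$ has simple spectrum, and let $\psi$ be a normalized eigenvector with correlation matrix $G$.

For $j,k\in\Lambda_1$, the factor $\sigma_1^Z\cdots\sigma_{r-1}^Z$ occurs in both $y_j$ and $x_k$ and cancels in $Z_{jk}=iy_jx_k$. What remains acts on $\mathcal{H}_1$ only, and is the corresponding operator for $\Lambda_1$ regarded as a chain of its own. The correlation matrix of the reduced state $\Tr_{\mathcal{H}_2}|\psi\rangle\langle\psi|$ is therefore the submatrix $F=(G_{jk})_{j,k\in\Lambda_1}$. By Lemma~\ref{lem:eigen} the rows of $G$ are unit vectors, and for $j\in\Lambda_1$,
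\begin{equation}\label{eq:eps}
\varepsilon_j=1-\sum_{k\in\Lambda_1}G_{jk}^2=\sum_{k\in\Lambda\setminus\Lambda_1}G_{jk}^2\le\sum_{k\in\Lambda\setminus\Lambda_1}Q_{jk}^2 .
\end{equation}
The right hand side does not depend on $\psi$. Proposition~\ref{prop:entropy} and subadditivity of the square root give
\begin{equation}
\sup_\psi\mathcal{E}(\psi)\le\sqrt2\sum_{j\in\Lambda_1}\sum_{k\in\Lambda\setminus\Lambda_1}Q_{jk}.
\end{equation}
For each $d\ge1$, at most $2d$ of the pairs $(j,k)$ in this sum have $|j-k|=d$. Taking expectations and inserting (\ref{eq:loc}) yields (\ref{eq:area}). \qed

\begin{remark}
A uniform bound on $\E(\sup_\psi\mathcal{E}(\psi))$ also follows if (\ref{eq:loc}) is only assumed for $\E(Q_{jk}^2)$, which is a weaker condition because $Q_{jk}\le1$. To see this, choose $\theta$ with $1/(\beta-1)<\theta<1$ and $c_\theta$ with $h(t)\le c_\theta t^\theta$ on $[0,1]$. Combine (\ref{eq:eps}) with the first bound in (\ref{eq:entropy}), and use Jensen's inequality as in \cite{PS}. This gives
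\begin{equation}
\E\Big(\sup_\psi\mathcal{E}(\psi)\Big)\le c_\theta\sum_{j\in\Lambda_1}\Big(\sum_{k\in\Lambda\setminus\Lambda_1}\E(Q_{jk}^2)\Big)^\theta\le C'\sum_{j\in\Lambda_1}d_j^{-\theta(\beta-1)},
\end{equation}
where $d_j$ is the distance from $j$ to $\Z\setminus\Lambda_1$ and $C'$ depends only on $C$, $\beta$ and $\theta$. Each value of $d_j$ occurs at most twice, so the last sum is bounded uniformly in $n$ and $\Lambda_1$.
\end{remark}

\end{document}
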